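\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\lrbicross{{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\proof}{\noindent\textit{Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Duality Relations for Simple Spin Networks\\[2mm] of Locally Compact Quantum Groups}

\vspace*{1cm}
{\large\bf Abstract}
\end{center}
{\footnotesize
Freidel, Noui and Roche conjectured that the tetrahedral simple spin network of a double cross product $H_1\bowtie H_2$ is the Fourier transform of that of the bicrossproduct $H_2^*\lrbicross H_1$. We prove this, as an identity between wave packets, for every matched pair of a compact quantum group and a locally compact quantum group. The tetrahedron may be replaced by any 2-connected planar graph. We assume neither unimodularity, nor a braiding, nor multiplicity one, nor an involutive antipode. As an application we evaluate the planar simple spin networks of the complex semisimple quantum groups of any rank, and show that they are analytic in the spectral parameters exactly when the graph is 3-edge-connected.\par}

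\section{Introduction}

For $q=e^{i\pi/k}$, Barrett \cite{Barrett} showed that a discrete sine transform reproduces the squared $(6j)$ symbol of $U_q(su(2))$, with each edge $IJ$ of the tetrahedron exchanged with the opposite edge $\widehat{IJ}$:
\be\label{barrett}
\{j_{\widehat{IJ}}\}_q^2=\Big(\frac2k\Big)^3\sum_{(i_{IJ})}\{i_{IJ}\}_q^2\prod_{I<J}\sin\Big(\frac\pi k(j_{IJ}+1)(i_{IJ}+1)\Big).
\ee
Similar identities involving flat and spherical tetrahedra were obtained in \cite{FL}.

Freidel, Noui and Roche \cite{FNR} proposed an algebraic explanation. A matched pair of Hopf algebras gives rise to a double cross product $D=H_1\bowtie H_2$ and a bicrossproduct $\tilde D=H_2^*\lrbicross H_1$ \cite{Ma}. An irreducible representation of either is \emph{simple} if it has a non zero $H_1$-invariant vector. Their proposal is that the simple $(6j)$ symbols of $D$ and of $\tilde D$ are Fourier transforms of each other. They examined $ISU(2)$, $SL(2,\mathbb C)$, and the quantum doubles of finite groups, of $SU(2)$ and of $U_q(su(2))$. They left the general case as a conjecture, pointing out that the simple representations had not been classified.

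Most later results concern finite sums. Identity (\ref{barrett}) was extended to other graphs in \cite{BGM}, and to all unitary modular categories and all pairs of dual graphs on the sphere by Liu \cite{Liu}. Liu's argument uses the rotation in a subfactor planar algebra \cite{Jones}, which is available whenever the index is finite. There is also a Kramers--Wannier duality for finite quantum groups \cite{Se,FT}. The finite dimensional case of what follows should therefore be regarded as known in substance. With a continuous spectrum, the results known to us concern particular families. Hartman \cite{Ha} derived the analogue of (\ref{barrett}) from the diagrammatic rules of Virasoro TQFT, and Venkatesh and Wang \cite{VW} used a Fourier duality to obtain symmetries of tetrahedral symbols over local fields. For a general locally compact quantum group we know only of the Plancherel and convolution theorems \cite{KV1,Kahng}, which correspond below to graphs with two and three edges.

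Here we prove the conjecture for locally compact quantum groups. Let $H_1$ and $H_2$ be the group algebras of a compact quantum group $K$ and of a locally compact quantum group $L$ which form a matched pair. For every 2-connected planar graph $\Gamma$, with dual $\Gamma^*$, we show (Theorem \ref{main}) that
\be\label{intro}
T_\Gamma\big((f_e)\big)=\tilde T_{\Gamma^*}\big((\hat f_e)\big).
\ee
The two sides are the simple spin networks of $D$ and $\tilde D$, each built from its own Haar measure. The $f_e$ run over a dense space of wave packets of simple representations, and the $\hat f_e$ are their Fourier transforms. Wave packets cannot be avoided, since the pointwise evaluations are singular already in the examples of \cite{FNR}. The compactness of $K$ is also necessary, since otherwise no invariant vector is square integrable.

The proof needs no classification. We first establish a Kramers--Wannier duality between an arbitrary locally compact quantum group and its dual (Theorem \ref{KW}). We then show that the symmetric intertwiners of $D$ and $\tilde D$ are those of $L$ and of its dual.

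Three examples follow. For classical groups we derive the evaluation for the bicrossproduct associated with $SL(2,\mathbb C)$, whose role was announced in \cite{FNR}. For discrete $L$ we obtain a formula with arbitrary multiplicities. For the quantum double of $U_q(\mathfrak g)$ we find exactly which planar graphs give an analytic evaluation. The tetrahedron for $\mathfrak g=sl(2)$ was treated in \cite{FNR}, following \cite{NR}. The criterion is the one under which Kami\'nski \cite{Ka} proved the integrability of classical $SL(2,\mathbb C)$ spin networks, as conjectured in \cite{BB}.

\section{Operator algebraic formulation of the duality}

We first define symmetric intertwiners and networks for a single quantum group and compute their Fourier transform. We then turn to matched pairs and to the examples. Scalar products are antilinear in their first argument, and Hilbert spaces are separable.

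\subsection{General results on a locally compact quantum group}

We use the theory of Kustermans and Vaes \cite{KV1,KV2}. A locally compact quantum group $L$ has a von Neumann algebra of functions $M$, a coproduct $\Delta$ and a left Haar weight $\varphi$. The GNS map $\Lambda$ sends $\cN_\varphi=\{x:\varphi(x^*x)<\infty\}$ into a Hilbert space $\cH$. The dual $\hat L$ has data $\hat M,\hat\Delta,\hat\varphi,\hat\Lambda$ on the same space, and $\hat M$ is the group algebra of $L$. The multiplicative unitary $W\in M\ot\hat M$ satisfies
\begin{gather}
(\Delta\ot\id)W=W_{13}W_{23},\qquad(\id\ot\hat\Delta)W=W_{13}W_{12},\label{W}\\
(\mu\ot\id)(W^*)\Lambda(x)=\Lambda\big((\mu\ot\id)\Delta(x)\big),\qquad\mu\in M_*,\ x\in\cN_\varphi.\label{reg}
\end{gather}
We need the Plancherel theorem in the following form \cite[Section 8]{KV1}.
\begin{itemize}
\item[(P)] Let $\omega\in\hat M_*$ and $x=(\id\ot\omega)(W^*)$. Then $x\in\cN_\varphi$ if and only if there is $\zeta\in\cH$ with $\omega(y^*)=\la\hat\Lambda(y),\zeta\ra$ for all $y\in\cN_{\hat\varphi}$. In that case $\Lambda(x)=\zeta$.
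\end{itemize}
By biduality these statements also hold with $L$ and $\hat L$ exchanged and $\hat W=W_{21}^*$. We call $\hat f\in\cN_{\hat\varphi}$ the \emph{Fourier transform} of $f\in\cN_\varphi$ if $\hat\Lambda(\hat f)=\Lambda(f)$. For a group and an integrable $f$, this is the operator of left convolution by $f$.

A \emph{normal representation} of $L$ is a normal unital $*$-representation $\pi$ of $\hat M$ on a Hilbert space $H$. Tensor products are formed with $\hat\Delta$. We put $X=(\id\ot\pi)(W^*)$ and define the \emph{kernel}
\[
k(\eta,\xi)=\la\eta|X|\xi\ra\in M,\qquad\xi,\eta\in H.
\]
From (\ref{W}) we get
\be\label{kernel}
k(\eta\ot\eta',\xi\ot\xi')=k(\eta,\xi)\,k(\eta',\xi'),\qquad
\Delta^{(n)}k(\eta,\xi)=\la\eta|X_n\cdots X_1|\xi\ra,
\ee
where $X_j$ has its first leg in the $j$-th factor of $M^{\ot n}$. Kernels of $\hat L$ are written $\hat k$.

\begin{definition}[Symmetric intertwiner]
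A vector $\eta\in H$ is square integrable if there is $C$ such that $\varphi(k(\eta,v)^*k(\eta,v))\le C\|v\|^2$ for all $v\in H$. For square integrable $\eta\in H$ and $\xi\in H'$, the bounded operator $\iota[\xi,\eta]:H\to H'$ is defined by
\[
\la w,\iota[\xi,\eta]v\ra=\varphi\big(k(\xi,w)^*k(\eta,v)\big).
\]
\end{definition}

For a group, $\iota[\xi,\eta]=\int\pi'(g)|\xi\ra\la\eta|\pi(g)^{-1}dg$. In general it is the Haar integral of $X'^*|\xi\ra\la\eta|X$, which is the formal definition of \cite{FNR} written for the left Haar measure. The next proposition identifies square integrable vectors with the bounded vectors of Connes \cite{Co}.

\begin{prop}[Properties of symmetric intertwiners]\label{basic}
\ \\
(a) A vector $\eta$ is square integrable if and only if $R_\eta:\hat\Lambda(y)\mapsto\pi(y)\eta$ extends to a bounded operator $\cH\to H$. Then $R_\eta$ intertwines the actions of $\hat M$, and
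\[
R_\eta^*v=\Lambda(k(\eta,v)),\qquad\iota[\xi,\eta]=R_\xi R_\eta^*.
\]
(b) Let $\xi,\eta$ be square integrable and let $(\pi_0,H_0)$ be a normal representation. Then $b\ot\eta$ is square integrable for every $b\in H_0$. For an orthonormal basis $(b_i)$ of $H_0$,
\be\label{slide}
\sum_i\iota[b_i\ot\xi,b_i\ot\eta]=1\ot\iota[\xi,\eta],
\ee
where the partial sums are uniformly bounded and converge strongly.
\end{prop}

\proof
For (a), apply (P) to $\omega(y)=\la\eta,\pi(y)v\ra$, for which $\omega(y^*)=\la\pi(y)\eta,v\ra$.

For (b), consider the unitary $U=(\pi_0\ot\id)(\hat W^*)$ on $H_0\ot\cH$. Let $c\in H_0$ and $\mu=\la c,\pi_0(\cdot)b\ra$. The dual of (\ref{reg}) gives
\[
(\la c|\ot R_\eta)\,U\big(b\ot\hat\Lambda(y)\big)=\pi\big((\mu\ot\id)\hat\Delta(y)\big)\eta
=(\la c|\ot1)\,(\pi_0\ot\pi)(\hat\Delta(y))(b\ot\eta).
\]
Hence $R_{b\ot\eta}=(1\ot R_\eta)U(|b\ra\ot1)$, which is bounded. A partial sum of (\ref{slide}) is therefore $(1\ot R_\xi)U(P\ot1)U^*(1\ot R_\eta^*)$, with projections $P$ increasing to $1$. $\Box$

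\subsection{Planar networks and their Fourier transform}

A \emph{network} $N$ is a finite acyclic directed plane graph with exactly one source $s$ and one sink $t\neq s$, both on the outer face. Multiple edges are allowed. The following facts are standard \cite{FOR}.
\begin{enumerate}
\item $N$ can be drawn with all edges going upwards. Each bounded face has a left side and a right side, which are directed paths with the same ends.
\item Divide the outer face into a left and a right part. The dual graph, with each edge directed from left to right, is a network $N^*$. We draw it reflected in the diagonal, so that the order from bottom to top becomes the order from left to right. Then $N^{**}=N$. We identify the edges of $N$ and $N^*$.
\item Adding an edge $e_0$ from $t$ to $s$ through the outer face gives a graph $\Gamma$ on the sphere, the \emph{closure} of $N$. The closure $\Gamma^*$ of $N^*$ is the dual graph of $\Gamma$. Every loopless 2-connected graph on the sphere is a closure, with any of its edges as $e_0$.
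\end{enumerate}

\begin{definition}[Evaluation of a network]
A coloring $c$ of $N$ by $L$ assigns to each edge $e$ a normal representation $(\pi_e,H_e)$ and vectors $\xi_e,\eta_e\in H_e$. All these vectors are square integrable, except possibly the $\xi_e$ of the edges leaving $s$. The kernel of $e$ is $f_e=k(\eta_e,\xi_e)$.

For a vertex $v$, let $\xi_v$ be the tensor product of the $\xi_e$ over the outgoing edges, and $\eta_v$ that of the $\eta_e$ over the incoming edges, both taken from left to right. Put $\iota_v=\iota[\xi_v,\eta_v]$. If $v_1,\dots,v_m$ are the vertices other than $s,t$, in order of height, we set
\[
Z(N,c)=R_{\eta_t}^*\,\iota_{v_m}\cdots\iota_{v_1}\,\xi_s\in\cH,
\]
where each $\iota_v$ is tensored with the identity on the other strands.
\end{definition}

All these operators are bounded by Proposition \ref{basic}. The choice of heights does not matter, because operators on disjoint strands commute. We write $\hat Z$ for the evaluation of a coloring by $\hat L$, which also lies in $\cH$.

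\begin{theo}[Kramers--Wannier duality for a locally compact quantum group]\label{KW}
Let $c$ be a coloring of $N$ by $L$, with kernels $f_e$, and $\hat c$ a coloring of $N^*$ by $\hat L$, with kernels $\hat f_e$. If $\hat f_e$ is the Fourier transform of $f_e$ for every $e$, then
\[
Z(N,c)=\hat Z(N^*,\hat c).
\]
\end{theo}

\proof
We use induction on the number of edges, for all $L$ simultaneously. For one edge the claim is the hypothesis $\Lambda(f_e)=\hat\Lambda(\hat f_e)$. Otherwise we remove a corner edge, as is done in the enumeration of these graphs \cite{BBF}.

Let $e$ be the leftmost edge leaving $s$, and $v$ its head. Then $e$ is also the leftmost edge leaving the source of $N^*$. If another edge enters $v$, the face to the right of $e$ is bounded and its left side is $e$ alone. If no other edge enters $v$, then $v\ne t$, since every edge lies on a path from $s$ to $t$. In that case $v$ is a bounded face of $N^*$ whose left side is $e$ alone. The statement is symmetric under $(L,N)\leftrightarrow(\hat L,N^*)$, so we may assume that we are in the first case.

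Call the face $\Phi$, and let $r_1,\dots,r_n$ be its right side, a path from $s$ to $v$. Deleting $e$ gives a network $N'$. Its dual is obtained from $N^*$ by contracting $e$, which merges $\Phi$ with the source.

Choose an orthonormal basis $(b_i)$ of $H_e$. For $\mathbf i=(i_1,\dots,i_{n-1})$ put
\[
\beta_0=\xi_e,\qquad\beta_j=b_{i_j}\ \ (0<j<n),\qquad\beta_n=\eta_e,\qquad a_j^{\mathbf i}=k(\beta_j,\beta_{j-1}).
\]
Below, $\sum_{\mathbf i}$ means the limit of the sums over $I^{n-1}$, as the finite set $I$ exhausts the basis.

\emph{Deletion.} Define a coloring $c^{\mathbf i}$ of $N'$ by giving $r_j$ the space $H_e\ot H_{r_j}$ and the vectors $\beta_{j-1}\ot\xi_{r_j}$ and $\beta_j\ot\eta_{r_j}$, the other edges being unchanged. This is a coloring by Proposition \ref{basic}(b). By (\ref{kernel}), the kernel of $r_j$ is now $a_j^{\mathbf i}f_{r_j}$.

At every height between $s$ and $v$, the first two strands of $N$ are $e$ and some $r_j$. So $(N,c)$ and $(N',c^{\mathbf i})$ have the same Hilbert space at every height, and the same vectors $\xi_s$ and $\eta_v$. They differ only at the vertices $w$ joining $r_j$ to $r_{j+1}$. At such a vertex $r_j$ and $r_{j+1}$ are the leftmost incoming and outgoing edges. The operator there is $1_{H_e}\ot\iota[\xi_w,\eta_w]$ for $N$, and $\iota[b_{i_j}\ot\xi_w,b_{i_j}\ot\eta_w]$ for $N'$. Multiplication is strongly continuous on bounded sets, so (\ref{slide}) gives
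\be\label{del}
Z(N,c)=\sum_{\mathbf i}Z(N',c^{\mathbf i}).
\ee

\emph{Contraction.} In $N^*$ the only edge entering $\Phi$ is $e$, which comes from the source. We can therefore apply the intertwiner of $\Phi$ first. The edges leaving $\Phi$ are $r_1,\dots,r_n$, in this order. By Proposition \ref{basic}(a) for $\hat L$ and the hypothesis,
\[
\iota_\Phi\hat\xi_e=R_{\hat\xi_\Phi}\hat\Lambda(\hat f_e)=R_{\hat\xi_\Phi}\Lambda(f_e)
=(\hat\pi_{r_1}\ot\cdots\ot\hat\pi_{r_n})(\Delta^{(n)}f_e)\,\hat\xi_\Phi.
\]
Inserting the basis $(b_i)$ between the factors in (\ref{kernel}) gives $\Delta^{(n)}f_e=\sum_{\mathbf i}a_1^{\mathbf i}\ot\cdots\ot a_n^{\mathbf i}$. This is a bounded strong limit, so it is preserved by normal representations. Hence
\be\label{con}
\hat Z(N^*,\hat c)=\sum_{\mathbf i}\hat Z(N'^*,\hat c^{\mathbf i}),
\ee
where $\hat c^{\mathbf i}$ is obtained by replacing $\hat\xi_{r_j}$ with $\hat\pi_{r_j}(a_j^{\mathbf i})\hat\xi_{r_j}$. It is a coloring because the $r_j$ leave the source of $N'^*$. The image under $\hat\Lambda$ of the new kernel of $r_j$ is
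\[
R_{\hat\eta_{r_j}}^*\hat\pi_{r_j}(a_j^{\mathbf i})\hat\xi_{r_j}=a_j^{\mathbf i}\,\hat\Lambda(\hat f_{r_j})=\Lambda(a_j^{\mathbf i}f_{r_j}).
\]
Thus $c^{\mathbf i}$ and $\hat c^{\mathbf i}$ satisfy the hypothesis of the theorem. By induction, (\ref{del}) and (\ref{con}) agree term by term. $\Box$

\medskip

To evaluate the closure $\Gamma$ we also color $e_0$, with square integrable vectors $\xi_0,\eta_0$ and kernel $f_0$, and put
\be\label{closed}
T_\Gamma=\la\xi_0,\ \iota[\eta_0,\eta_t]\,\iota_{v_m}\cdots\iota_{v_1}\xi_s\ra=\la\Lambda(f_0),Z(N,c)\ra.
\ee
There is one Haar integral at each vertex except $s$, which is the usual regularization \cite{BB}. We regard the presentation of $\Gamma$ as a closure as part of the data.

The tetrahedron is the closure of the network with edges $sa,sb,ab,at,bt$. In this case (\ref{closed}) is the product of three trivalent intertwiners called $I(T)$ in \cite[Appendix A]{FNR}, that is, the $(6j)$ symbol with unnormalized vertices. The dual network has the same form.

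\subsection{Duality between the double cross product and the bicrossproduct}

Let $K$ be a compact quantum group, with data $M_K,\Delta_K,W_K$ and Haar state $h$. In any normal representation, $p=(h\ot\id)W_K$ projects onto the $K$-invariant vectors. A \emph{matched pair} is given by a faithful normal unital $*$-homomorphism $m:M\ot M_K\to M_K\ot M$ such that
\[
(\id\ot\Delta)m=(m\ot\id)(\id\ot m)(\Delta\ot\id),\qquad
(\Delta_K\ot\id)m=(\id\ot m)(m\ot\id)(\id\ot\Delta_K).
\]
Then $\alpha(x)=m(x\ot1)$ is an action of $K$ on $M$, the dressing action. The map $E=(h\ot\id)\alpha$ is a conditional expectation onto its fixed point algebra $M^K$. The algebras $\hat M_K$, $\hat M$ and $M$ play the roles of $H_1$, $H_2$ and $H_2^*$. We use two constructions from the literature.
\begin{itemize}
\item[(D)] \emph{The double cross product} \cite{BV}. The algebra $M\ot M_K$, with coproduct $(\id\ot m\ot\id)(\Delta\ot\Delta_K)$, defines a locally compact quantum group $G$. Its group algebra $D$ contains $\hat M$ and $\hat M_K$ as Hopf subalgebras, and $W_G=W_{13}(W_K)_{23}\in M\ot M_K\ot D$.

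\item[(B)] \emph{The bicrossproduct} \cite[Section 2]{VV}. The crossed product $\tilde D$ generated by $\alpha(M)$ and $\hat M_K\ot1$ on $L^2(K)\ot\cH$ is the group algebra of a locally compact quantum group $\tilde G$. It contains $M\simeq\alpha(M)$ as a Hopf subalgebra, so $\hat L$ is a closed subgroup of $\tilde G$. The multiplicative unitary $\tilde W$ is the product of a copy of $\hat W$ by a copy of $W_K^*$. The left Haar weight is
\be\label{weil}
\tilde\varphi=\tilde h\circ(\id\ot\hat\varphi)\circ\gamma.
\ee
Here $\gamma$ is right translation by $\hat L$, defined by $(\gamma\ot\id)\tilde W=\tilde W_{13}\hat W_{23}$, and $\tilde h$ is the Haar state of the compact quotient $\tilde G/\hat L$.
\end{itemize}
In the conventions of these references, the matched pair is $(L^{\rm op},K)$. We have reversed the coproduct of $\tilde D$ so that it restricts to $\Delta$ on $M$. This replaces the function algebra of $\tilde G$ by its commutant, and (\ref{weil}) is the dual weight of \cite{VV} transported to that commutant.

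We record three consequences.

\emph{The Haar weight of $G$.} Applying the coproduct to $W_G$ gives
\be\label{comm}
(m\ot\id)\big(W_{13}(W_K)_{23}\big)=(W_K)_{13}W_{23},
\ee
so left translation by $K$ restricts to $\alpha$ on $M\ot1$. Left translation by $L$ is $\Delta\ot\id$, and right translation by $K$ is $\id\ot\Delta_K$. The weight $\varphi_G$ is invariant under all three, the last because the modular element is trivial on a compact subgroup. By uniqueness of the Haar weight of $L$ we can normalize $\varphi_G$ so that
\be\label{haar}
\varphi_G=\varphi\ot h,\qquad\text{and we have}\qquad(\id\ot\varphi)\alpha=\varphi(\cdot)1.
\ee

\emph{The action of $\tilde D$ on $\cH$.} By (\ref{haar}), $\Lambda(x)\mapsto(\Lambda_K\ot\Lambda)\alpha(x)$ is an isometry. By (\ref{reg}) for $K$, its range is stable under $\tilde D$. So $\cH$ is a normal representation of $\tilde G$, and we write $\cH^K=p\cH$. For $y_\mu=(\mu\ot\id)(W_K^*)$ we have
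\be\label{cov}
y_\mu\Lambda(x)=\Lambda\big((\mu\ot\id)\alpha(x)\big),\qquad
y_\mu\,x\,p=\big((\mu\ot\id)\alpha(x)\big)\,p\quad\text{in }\tilde D.
\ee
The second identity follows from the covariance relation of the crossed product. It gives $pxp=E(x)p$, and hence $p\tilde Dp\simeq M^K$.

\emph{Tensor products of invariant vectors are invariant.} For $D$ this holds because $\hat M_K$ is a Hopf subalgebra. For $\tilde D$, a vector is invariant exactly when $\tilde W$ and its factor $\hat W$ agree on it. Both unitaries satisfy the second identity in (\ref{W}), so this property passes to tensor products.

\begin{prop}[Reduction of symmetric intertwiners]\label{red}
In a normal representation of $G$, a $K$-invariant vector is square integrable for $G$ if and only if it is so for $L$. For two such vectors, the operators $\iota[\xi,\eta]$ of $G$ and of $L$ coincide. The same holds for $\tilde G$ and $\hat L$.
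\end{prop}

\proof
It suffices to show that, for invariant $\eta$ and every $v$, the Haar integral of $k(\eta,v)^*k(\eta,v)$ is the same for the quantum group and for its subgroup. The statement on intertwiners then follows by polarization, applied to the invariant vector $\xi\oplus\eta$.

For $G$, (D) gives $k_G(\eta,v)=k(\eta,v)\ot1$, and we use (\ref{haar}).

For $\tilde G$, let $\hat\pi$ be the representation, and let $\tilde X$, $\hat X$ be its unitaries for $\tilde G$, $\hat L$. The form $A(v)=\hat\varphi(\hat k(\eta,v)^*\hat k(\eta,v))\in[0,\infty]$ is an element of the extended positive cone of $B(H)$. By the dual of (P),
\[
A(v)^{1/2}=\sup\{|\la w,v\ra|:(\zeta,w)\in\mathcal G,\ \|\zeta\|<1\},
\]
where $\mathcal G\subset\cH\oplus H$ is the closure of $\{(\Lambda(x),\hat\pi(x)\eta):x\in\cN_\varphi\}$. This subspace is stable under $M$, and also under the $y_\mu$ by (\ref{cov}). It is therefore stable under $\tilde D$. So $A$ is invariant under the unitaries of $\hat\pi(\tilde D)$, which means that it is affiliated with the commutant. In particular $\tilde X^*(1\ot A)\tilde X=1\ot A$.

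Let $z=\la\eta|\tilde X|v\ra$. Then $\gamma(z)=\la\eta|\hat X_2\tilde X_1|v\ra$, and hence
\[
(\id\ot\hat\varphi)\gamma(z^*z)=\la v|\tilde X^*(1\ot A)\tilde X|v\ra=A(v)\,1.
\]
Now (\ref{weil}) gives $\tilde\varphi(z^*z)=A(v)$. $\Box$

\begin{definition}[Wave packets]
A wave packet of $D$ is a normal representation of $G$ with two square integrable $K$-invariant vectors $\xi,\eta$. Its kernel is $f=k(\eta,\xi)\in M$. Wave packets of $\tilde D$, and their kernels $\hat f\in\hat M$, are defined in the same way using $\tilde G$. For a graph colored by wave packets, $T$ and $\tilde T$ denote the evaluations (\ref{closed}) computed with the Haar weights of $G$ and $\tilde G$.
\end{definition}

The representation generated by invariant vectors is a direct integral of simple representations, so a kernel is a superposition of their spherical functions. If $K$ were not compact there would be no non zero wave packet, because only compact quantum groups have invariant vectors in a normal representation. Taking direct sums shows that the kernels form a vector space and that the evaluation is additive in each edge.

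\begin{theo}[Duality relation for a matched pair]\label{main}
Let $K$ be a compact quantum group matched with a locally compact quantum group $L$.

(a) The kernels of wave packets of $D$ and of $\tilde D$ satisfy $\Lambda(f)\in\cH^K$ and $\hat\Lambda(\hat f)\in\cH^K$. The vectors which arise in both ways form a dense subspace of $\cH^K$.

(b) Let $\Gamma$ be the closure of a network. Color $\Gamma$ by wave packets of $D$ with kernels $f_e$, and $\Gamma^*$ by wave packets of $\tilde D$ whose kernels $\hat f_e$ are the Fourier transforms of the $f_e$. Then
\[
T_\Gamma\big((f_e)\big)=\tilde T_{\Gamma^*}\big((\hat f_e)\big).
\]
In particular, both sides depend only on the kernels.
\end{theo}

\proof
Part (a) is proved in the appendix. For (b), the vectors $\xi_v$ and $\eta_v$ are tensor products of invariant vectors, so they are invariant. By Proposition \ref{red}, $T$ can be computed in $L$ and $\tilde T$ in $\hat L$. Then (\ref{closed}) and Theorem \ref{KW} give
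\[
T_\Gamma=\la\Lambda(f_0),Z(N,c)\ra=\la\hat\Lambda(\hat f_0),\hat Z(N^*,\hat c)\ra=\tilde T_{\Gamma^*}.\qquad\Box
\]

In the examples, $\prod'_e$ denotes a product over the edges of $\Gamma$ in which the factor of $e_0$ is complex conjugated.

\subsubsection{The example of classical groups}

Let $G=LK$ be a Lie group, with $L\cap K$ trivial, so that $L\simeq G/K$. Let $\mathcal S$ be the space of $K$-orbits in $L$, and $\nu$ the image on $\mathcal S$ of the left Haar measure. Each orbit $l$ gives a simple representation of $\tilde D$ on $L^2(l)$. Its kernel $\hat k_l$ is the mean over $l$ of the left translation operators.

Take $\xi,\eta$ continuous, $K$-invariant and compactly supported in $L^2(G/K)$. The kernel $f$ has the same three properties, and such kernels are total in $C_c(\mathcal S)$. Its Fourier transform is $\hat f=\int f(l)\hat k_l\,d\nu(l)$. This is the kernel of a wave packet of $\tilde D$ on $L^2(L)$, with $\hat\xi=f$ and $\hat\eta$ the characteristic function of the support of $f$.

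Put $x_s=1$, and let $l_e$ be the orbit of $x_u^{-1}x_v$ for an edge $e$ of $N$ from $u$ to $v$. Let $l_{e_0}$ be the orbit of $x_t$. Fubini's theorem and Theorem \ref{main} give
\[
\tilde T_{\Gamma^*}\big((\hat f_e)\big)=\int{\prod_e}'f_e(l_e)\prod_{v\ne s}dx_v.
\]
Thus the measure $\tilde T_{\Gamma^*}(l)\prod_ed\nu(l_e)$ defined by the simple spin network of $\tilde D$ is the image of $\prod dx_v$ under $(x_v)\mapsto(l_e)$.

For $G=SL(2,\mathbb C)$ the orbits are hyperbolic spheres, and $d\nu=4\pi\sinh^2l\,dl$. For the tetrahedron the image measure was computed in \cite[Theorem 1]{FNR}. It is $16\pi^2|\det[\cosh l_{IJ}]|^{-1/2}\prod\sinh l_{IJ}\,dl_{IJ}$ on the set of hyperbolic tetrahedra. The tetrahedral evaluation for $F(AN)\lrbicross\mathbb C[SU(2)]$ is therefore
\[
\tilde T(l_{IJ})=\frac1{(4\pi)^4\,\sqrt{|\det[\cosh l_{IJ}]|}\ \prod_{I<J}\sinh l_{IJ}}
\]
on that set and zero elsewhere, where $l_{IJ}$ colors the edge dual to $IJ$.

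\subsubsection{The case of a discrete homogeneous space}

Suppose that $L$ is discrete. Then $\tilde\varphi(1)<\infty$ by (\ref{weil}), so $\tilde G$ is compact and $\tilde D$ is a product of matrix algebras. Let $\hat\pi_j$ be its simple representations, and $F_j$ their spaces of invariant vectors. Since $p\tilde Dp\simeq M^K$, they are classified by the blocks of
\[
M^K=\prod_j\mathrm{End}(F_j).
\]
The weight $\varphi=\varphi\circ E$ is semifinite on $M^K$, where it has the form $\sum_j\Tr(Q_j\,\cdot)$ with $Q_j$ positive and invertible.

\begin{prop}[Duality with multiplicities]\label{disc}
Every finitely supported $f\in M^K$ is the kernel of a wave packet of $D$. For such kernels,
\[
T_\Gamma\big((f_e)\big)=\sum_{(j_e,a_e,b_e)}\ {\prod_e}'\la b_e,f_e(j_e)Q_{j_e}a_e\ra\ \tilde T_{\Gamma^*}\big((j_e,a_e,b_e)\big).
\]
Here $a_e,b_e$ run over an orthonormal basis of $F_{j_e}$, and the edge $e$ of $\Gamma^*$ is colored by $\hat\pi_{j_e}$ with $\hat\eta_e=a_e$ and $\hat\xi_e=b_e$.
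\end{prop}

\proof
For $x\in\cN_\varphi$ we have
\[
\varphi(x^*f)=\varphi(E(x^*)f)=\sum_{j,a,b}\la b,f(j)Q_ja\ra\la a,\hat\pi_j(x^*)b\ra.
\]
By the dual of (P), $\hat f=\sum\la b,f(j)Q_ja\ra\,\hat k(a,b)$. Since $\hat L$ is compact, all vectors are square integrable for $\hat L$, so $\hat f$ is the kernel of a wave packet of $\tilde D$.

Now consider the quasi-regular representation of $G$ on $L^2(G/K)=\cH$. The algebra $\hat M$ acts in the standard way and $K$ acts by (\ref{cov}). Take $\eta=\hat\Lambda(1)$ and $\xi=\hat\Lambda(\hat f)$. Both are invariant by Theorem \ref{main}(a), since $1$ is the kernel of the trivial representation. Both are square integrable, because matrix coefficients of $\hat L$ are analytic for the modular group. As $R_\eta=1$, the kernel is $f$. The formula follows from Theorem \ref{main}(b) and additivity. $\Box$

\medskip

When $L$ is finite, each $f_e$ can be a spherical function of a single simple representation of $D$, and the duality holds pointwise.

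\subsubsection{The case of a quantum double and the complex quantum groups}

Let $K$ be any compact quantum group, $L$ its discrete dual and $\alpha$ the adjoint action. Then $D$ is the quantum double. We have $M=\prod_\lambda\mathrm{End}(V_\lambda)$, and $M^K$ is its center, with minimal projections $1_\lambda$. The Haar weight is $\varphi=\sum_\lambda d_\lambda\Tr_\lambda(\rho\,\cdot)$, where $\rho$ is positive and group-like and $d_V=\Tr_V\rho\ge1$ is the quantum dimension \cite{NT}.

For an intertwiner $u$ between finite dimensional $M$-modules put $\|u\|_2^2=\Tr(\rho u^*u)$. We have $\|u\|\le\|u\|_2$, and bending legs with the standard duality maps preserves $\|\cdot\|_2$ \cite[Section 2.2]{NT}. Color the edges of $\Gamma^*$ by modules $V_{\lambda_e}$ and its vertices by intertwiners $u_v$, and let $\la\Gamma^*,\lambda,u\ra$ be the value of this ordinary spin network. Following Yokota \cite{Yo}, define
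\[
Y_{\Gamma^*}(\lambda)=\sum_{(u_v)}|\la\Gamma^*,\lambda,u\ra|^2,
\]
where each $u_v$ runs over an orthonormal basis for $\|\cdot\|_2$. For the tetrahedron this is the sum over multiplicities of the squared moduli of the $(6j)$ symbols.

\begin{theo}[Duality for the double of a compact quantum group]\label{double}
For the kernels $f_e=1_{\lambda_e}/d_{\lambda_e}$ we have $T_\Gamma((f_e))=Y_{\Gamma^*}(\lambda)$.
\end{theo}

\proof
Here $Q_\lambda=d_\lambda^2$. By Proposition \ref{disc} we must show that $\tilde T_{\Gamma^*}(\lambda)=Y_{\Gamma^*}(\lambda)\prod_ed_{\lambda_e}^{-1}$.

Identify $\cH$ with the sum of the Hilbert--Schmidt spaces $HS(V_\mu)$ by $\Lambda(x)=(d_\mu^{1/2}x_\mu\rho^{1/2})_\mu$. The simple representation $\lambda$ is $1_\lambda\cH=HS(V_\lambda)$. A tensor product of these is $HS(V)$, where $V$ is the tensor product of the modules. The product of the unit invariant vectors is $\omega_V=d_V^{-1/2}\rho^{1/2}$. For $B\in HS(V_\mu)$,
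\[
R_{\omega_V}B=(d_Vd_\mu)^{-1/2}\sum_vvBv^*,
\]
where $v$ runs over a maximal family of isometric intertwiners $V_\mu\to V$ with orthogonal ranges. With $v'$ chosen likewise for $V'$, the maps $u=d_\mu^{-1/2}v'v^*$ form an orthonormal basis of $\Hom(V,V')$. Hence
\[
\iota[\omega_{V'},\omega_V](B)=(d_Vd_{V'})^{-1/2}\sum_uuBu^*,\qquad B\in HS(V).
\]
Insert this in (\ref{closed}). Let $V_s$ be the tensor product of the modules leaving the source, $V_0$ the module of $e_0$, and $U:V_s\to V_0$ the composite of the chosen intertwiners. Then
\[
\la\omega_{V_0},U\omega_{V_s}U^*\ra=(d_{V_0}d_{V_s})^{-1/2}\|U\|_2^2=(d_{V_0}d_{V_s})^{-1/2}\sum_{u_s}|\Tr(\rho Uu_s)|^2,
\]
with $u_s$ in an orthonormal basis of $\Hom(V_0,V_s)$. The trace is $\la\Gamma^*,\lambda,u\ra$, and each of the two ends of an edge $e$ has contributed a factor $d_{\lambda_e}^{-1/2}$. $\Box$

\medskip

Now let $K$ be the $q$-deformation, $0<q<1$, of a simply connected compact semisimple group $K_1$. Then $G$ is the corresponding complex quantum group. Its simple principal representations are labelled by the conjugacy classes $\theta$ of $K_1$. Their kernels are $k_\theta=\sum_\lambda\chi_\lambda(\theta)\,1_\lambda/d_\lambda$, where $\chi_\lambda$ is the classical character \cite{Ar,VY}.

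Let $d\theta$ be the Haar probability measure of $K_1$. If $a_e$ is a finite linear combination of characters, then $f_e=\int a_e(\theta)k_\theta\,d\theta$ has finite support. The evaluation $T_\Gamma(\theta)$ is the character series defined by
\[
T_\Gamma\big((f_e)\big)=\int T_\Gamma(\theta)\,{\prod_e}'a_e(\theta_e)\,d\theta_e.
\]

\begin{theo}[Duality for complex semisimple quantum groups]\label{complex}
We have
\be\label{series}
T_\Gamma(\theta)=\sum_{(\lambda_e)}Y_{\Gamma^*}(\lambda)\ {\prod_e}'\chi_{\lambda_e}(\theta_e).
\ee
If $\Gamma$ is 3-edge-connected, this series converges absolutely and uniformly to a real analytic function. Otherwise it does not define a square integrable function.
\end{theo}

\proof
Formula (\ref{series}) follows from Theorem \ref{double} by additivity. Minimal edge cuts of $\Gamma$ are cycles of $\Gamma^*$, and $\Gamma^*$ has no loop. So $\Gamma$ is 3-edge-connected exactly when $\Gamma^*$ has no double edge.

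Suppose that there is a double edge. Color the circle it forms by any $\lambda$, and color the other edges trivially. Each of its two vertices carries $d_\lambda^{-1/2}\id$, so $Y_{\Gamma^*}=1$. Infinitely many coefficients of (\ref{series}) are thus equal to $1$, and the series is not in $L^2$.

Suppose that there is no double edge. We claim that for unit vectors $u_v$ and every edge $e$,
\be\label{bound}
|\la\Gamma^*,\lambda,u\ra|\le d_{\lambda_e}^{-1/2}.
\ee
Add trivially colored edges until $\Gamma^*$ is a simple triangulation. It is then a triangle or is 3-connected. After bending legs, the intertwiners at the ends of $e$ are maps $u:V\to V_{\lambda_e}$ and $u':V_{\lambda_e}\to V'$. Schur's lemma gives $u'^*u'=d_{\lambda_e}^{-1}\id$, so $\|u'u\|_2=d_{\lambda_e}^{-1/2}$.

Contract $e$ and place $u'u$ at the new vertex. The resulting graph has no loop and no cut vertex, so it can be oriented as a network. Its value is then a composite $\mathbb C\to\mathbb C$ of the vertex intertwiners, tensored with identities. This is bounded by the product of their operator norms, and hence by the product of their norms $\|\cdot\|_2$. This proves (\ref{bound}).

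The sum defining $Y_{\Gamma^*}$ has at most $\prod_e(\dim V_{\lambda_e})^2$ terms. Therefore
\[
Y_{\Gamma^*}(\lambda)\le\frac{\prod_e(\dim V_{\lambda_e})^2}{\max_ed_{\lambda_e}}.
\]
The dimension of $V_\lambda$ grows polynomially, whereas the highest weight alone gives $d_\lambda\ge\exp(c|\lambda|)$ for some $c>0$. So $Y_{\Gamma^*}$ decays exponentially in $\sum_e|\lambda_e|$. On a complex $\varepsilon$-neighborhood of the maximal torus we have $|\chi_\lambda|\le\dim V_\lambda\exp(\varepsilon|\lambda|)$. For small $\varepsilon$ the series converges absolutely and uniformly there, so its sum is analytic. $\Box$

\medskip

For $K_1=SU(2)$ and the tetrahedron, (\ref{series}) is the formula of \cite{FNR} for the quantum Lorentz group.

\section{Conclusion}

The duality conjectured in \cite{FNR} holds for every matched pair of a compact and a locally compact quantum group, and for every 2-connected planar graph. It comes from the Pontryagin duality of $L$, under which the deletion of an edge corresponds to its contraction. The role of $K$ is to select the invariant kernels, which decompose into simple representations of $D$ on one side and of $\tilde D$ on the other.

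We have not treated Hopf algebras without a positive Haar measure. In particular the root of unity identities of \cite{Barrett,Liu} are not special cases of Theorem \ref{main}, and we do not derive the Virasoro identity of \cite{Ha}. We also leave open when $T_\Gamma$ is independent of the presentation of $\Gamma$ as a closure. The duality holds for every presentation.

\appendix
\section{Existence and density of wave packets}

We prove Theorem \ref{main}(a). The modular theory that we use can be found in \cite{Ta}.

\medskip
\emph{1. Invariance of the kernels.} In a normal representation of $G$, (D) and (\ref{comm}) give
\be\label{avg}
(\id\ot h)\,k_G(\eta,\xi)=k(p\eta,\xi),\qquad E\big(k(p\eta,\xi)\big)=k(p\eta,p\xi).
\ee
So the kernel of a wave packet of $D$ lies in $M^K$. Since $p\Lambda(x)=\Lambda(E(x))$, its image lies in $\cH^K$.

For a wave packet of $\tilde D$, the graph of $R_{\hat\eta}$ is the stable subspace $\mathcal G$ in the proof of Proposition \ref{red}. So $R_{\hat\eta}$ intertwines $\tilde D$, and $\hat\Lambda(\hat f)=R_{\hat\eta}^*\hat\xi$ is invariant.

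\medskip
\emph{2. Smoothing.} In this step all symbols refer to $G$. Let $\mathcal B$ be the space of kernels between two square integrable vectors, not necessarily invariant. In the regular representation, the vectors $\eta=\hat J\hat\Lambda(y)$ are dense and satisfy $R_\eta=\hat Jy\hat J$, where $\hat J$ is the modular conjugation. A vector orthogonal to all $R_\eta^*\xi$ is annihilated by all these $R_\eta$, so it vanishes. Thus $\Lambda(\mathcal B)$ is dense in $L^2(G)$.

Let $\sigma$ be the modular group of the Haar weight, and let $\hat\tau$ and $\hat\delta$ be the scaling group and modular element of the dual. By \cite[Section 8]{KV1} and biduality,
\[
\sigma_t\big((\id\ot\omega)(W^*)\big)=(\id\ot\omega_t)(W^*),\qquad\omega_t(y)=\omega\big(\hat\delta^{-it}\hat\tau_{-t}(y)\big).
\]
So if $z\in\mathcal B$ is the kernel of $(\pi,\xi,\eta)$, then $\sigma_t(z)$ is the kernel of $(\pi\hat\tau_{-t},\xi,\pi(\hat\delta^{it})\eta)$. The automorphisms $\hat\tau_t$ and $\mathrm{Ad}\,\hat\delta^{it}$ multiply $\hat\varphi$ by exponentials of $t$. The operators $R$ of these two vectors therefore have norm at most $Ce^{c|t|}$.

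Let $g_n(t)=\sqrt{n/\pi}\,e^{-nt^2}$. Form the direct integral over $t$, with both vectors multiplied by $g_n(t)^{1/2}$. The resulting vectors are square integrable, so
\[
z_n=\int g_n(t)\,\sigma_t(z)\,dt\in\mathcal B.
\]
The element $z_n$ is in the Tomita algebra, and $\Lambda(z_n)\to\Lambda(z)$.

\medskip
\emph{3. Averaging.} By (\ref{haar}), $E_0=E\circ(\id\ot h)$ is a conditional expectation of $M\ot M_K$ onto $M^K$ which preserves the Haar weight. It therefore commutes with the modular groups and induces the orthogonal projection onto $\cH^K$. By (\ref{avg}) and the Schwarz inequality, $p$ preserves square integrability, and $E_0$ maps $\mathcal B$ to kernels of wave packets of $D$.

Let $\mathcal T$ be the set of the elements $E_0(z_n)$. They are kernels of wave packets of $D$, they lie in $M^K$ and in the Tomita algebra of $\varphi$, and $\Lambda(\mathcal T)$ is dense in $\cH^K$.

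\medskip
\emph{4. Products.} Let $a,b\in\mathcal T$. By (\ref{kernel}) and Proposition \ref{basic}(b), $ab$ is the kernel of a wave packet of $D$. With $\sigma$ now the modular group of $\varphi$, put $\hat\xi=\Lambda(a)$ and $\hat\eta=\Lambda(\sigma_i(b)^*)$. These vectors are invariant. They come from the Tomita algebra, so they are square integrable for $\hat L$. They thus form a wave packet of $\tilde D$ on $\cH$. For $x\in\cN_\varphi$ the KMS condition gives
\[
\la\hat\eta,x^*\hat\xi\ra=\varphi(\sigma_i(b)\,x^*a)=\varphi(x^*ab)=\la\Lambda(x),\Lambda(ab)\ra.
\]
By the dual of (P), the kernel of this wave packet is the Fourier transform of $ab$.

It remains to see that the vectors $\Lambda(ab)=a\Lambda(b)$ are total in $\cH^K$. Their closed span contains the closure of $a\cH^K$. This closure is $P\cH^K$, where $P\in M^K$ is the range projection of $a$. It contains $P\Lambda(a)=\Lambda(a)$, and $\Lambda(\mathcal T)$ is dense. $\Box$

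\end{document}
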